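\documentclass[a4paper,USenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}
\usepackage{tikz}
\hideLIPIcs
\nolinenumbers

\title{Empty Hexagons in Convex Drawings: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\ccsdesc[500]{Mathematics of computing~Discrete mathematics}
\keywords{convex drawing, pseudolinear drawing, hole, Empty Hexagon theorem}

\newcommand{\calD}{\mathcal{D}}

\begin{document}

\maketitle

\begin{abstract}
Bergold, Orthaber, Scheucher, and Schr\"oder proved that all sufficiently large convex drawings of complete graphs have a $6$-hole.
Their proof passes to a pseudolinear subdrawing and obtains the hole there from a SAT computation.
We give a short proof that uses neither a computer nor any earlier version of the Empty Hexagon theorem.
The pseudolinear subdrawing comes from skipping every second vertex of an arbitrary large gon.
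The hole comes from one lemma on six vertices and one counting identity.
\end{abstract}

\section{Introduction}\label{sec:introduction}

By the Erd\H{o}s--Szekeres theorem~\cite{ES}, large planar point sets in general position have large subsets in convex position.
If the convex hull of the subset must be free of further points, then six points can be guaranteed, as Gerken~\cite{Gerken} and Nicol\'as~\cite{Nicolas} showed, but seven cannot~\cite{Horton}.
This article concerns the extension of this Empty Hexagon theorem to convex drawings, due to Bergold, Orthaber, Scheucher, and Schr\"oder~\cite{BOSS}.

A drawing of $K_n$ in the plane or on the sphere is \emph{simple} if its edges are simple curves, any two of which share at most one point, either an end or a proper crossing.
Three vertices then span a simple closed curve, a \emph{triangle}, and the two closed regions it bounds are its \emph{sides}.
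Following Arroyo, McQuillan, Richter, and Salazar~\cite{AMRSconvex}, we call a side \emph{convex} if it contains every edge whose two ends it contains, and a simple drawing \emph{convex} if each triangle has a convex side.
A drawing in the plane is \emph{pseudolinear} if its edges extend to simple curves, one for each edge and unbounded in both directions, any two of which meet exactly once and cross there.

\subparagraph{Gons and Holes.}
For $k\ge 4$, a \emph{$k$-gon} is a subdrawing induced by vertices $v_1,\dots,v_k$ in which two edges cross exactly if their ends alternate in this cyclic order.
Within the gon, the cycle $v_1\dots v_k$ is uncrossed.
Any two of its chords are linked by a sequence of crossings, so all chords lie on the same side of it.
This closed disk is the \emph{convex side} of the gon; it is the union of the convex sides of the triangles of the gon.
A \emph{$k$-hole} is a $k$-gon with no vertex in the interior of its convex side.

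\medskip

The proof in~\cite{BOSS} shows that a minimal $k$-gon and the vertices inside it induce a pseudolinear drawing.
It then invokes the result of Heule and Scheucher~\cite{HS} that $30$ vertices force a $6$-hole in such a drawing, a computation of about two CPU years.
The alternative offered in~\cite{BOSS} relies on~\cite{Scheucher}, where a smaller computation is combined with the main lemma of Valtr's proof for point sets~\cite{Valtr}.

In this paper we prove both halves by hand: the passage to a pseudolinear drawing, for which minimality turns out to be unnecessary (\Cref{lem:reduction}), and the existence of the hole (\Cref{lem:key}).
Both proofs build on earlier ideas.
From~\cite{BOSS} we take the device of cutting a gon into triangles at one vertex and recognizing their convex sides by a short chord.
For the hole, we cover a minimal gon by sectors and exchange some of its vertices for a convex chain.
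This plan goes back to the proofs for point sets~\cite{Gerken,Nicolas,Valtr}.
Ours is closest to Valtr's, which also arranges the sectors along the second convex layer, around a central point.
That proof works with four convex layers.
We need two, because a deep center allows us to treat all sectors alike, with one test for hexagons (\Cref{lem:fan}) and one identity~\eqref{eq:count}.

\section{Holes in Convex Drawings}\label{sec:holes}

The aim of this section is to prove the following.

\begin{theorem}[Bergold, Orthaber, Scheucher, and Schr\"oder~\cite{BOSS}]\label{thm:main}
There is an integer $n_0$ such that all convex drawings of $K_n$ with $n\ge n_0$ have a $6$-hole.
\end{theorem}

We quote two results, neither of which concerns holes. Both are also used in~\cite{BOSS}.

\begin{theorem}[{\cite{PST}; see also \cite[Section~3]{AMRSconvex}}]\label{thm:gons}
For each $k$, every sufficiently large convex drawing of a complete graph contains a $k$-gon.
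\end{theorem}

\begin{theorem}[\cite{AMRSlevi}]\label{thm:pseudolinear}
A simple drawing of $K_n$ in the plane is pseudolinear if the bounded side of every triangle is convex.
\end{theorem}

We first find a pseudolinear subdrawing.
The first assertion of the next lemma is a case of \cite[Lemma~3.5]{AMRSconvex}, but it follows from our argument at no extra cost.

\begin{lemma}\label{lem:reduction}
Let $v_1,\dots,v_{2k}$, $k\ge4$, form a $2k$-gon in a convex drawing in the plane, and let its convex side $Q$ be bounded.
Let $R\subset Q$ be the convex side of the $k$-gon $v_2,v_4,\dots,v_{2k}$.
Then the subdrawing $\calD'$ induced by the vertices in $R$ lies in $R$ and is pseudolinear.
\end{lemma}

\begin{proof}
If a triangle is crossed by an edge with both ends in its unbounded side, then that side is not convex, so the bounded side is.
This applies to all triangles on $v_1,\dots,v_{2k}$, since any four of these vertices span a crossing.

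Let $u$ be a vertex in $R$.
The chords at a corner $v\neq u$ of $R$ cut $R$ into convex sides of triangles.
One of them contains $u$, so the edge $\{u,v\}$ lies in $R$.
Likewise, the edges from $u$ to the corners of $Q$ lie in $Q$.
Hence the edges from $u$ to the corners of $R$ cut $R$ into bounded sides of triangles $\{u,v_{i-1},v_{i+1}\}$ with $i$ odd, which we call the \emph{slices at $u$}.
The edge $\{v_{i-1},v_{i+1}\}$ of a slice separates $u$ from $v_i$ in $Q$ and is therefore crossed by $\{u,v_i\}$.
Thus every slice is convex.
As every vertex of $\calD'$ lies in a slice at $u$, and $u$ was arbitrary, $\calD'$ lies in $R$.

Now let $S\subseteq R$ be the bounded side of a triangle $T$ of $\calD'$.
By \Cref{thm:pseudolinear} it suffices to show that $S$ is convex.
Suppose that an edge $e$ with both ends in $S$ leaves $S$ along an arc $\gamma$.
Since the drawing is simple, no edge of $T$ contains both ends of $\gamma$.
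So each of the two arcs of $T$ between these ends passes through a corner of $T$.
It follows that $S\cup\gamma$ separates some corner $u$ of $T$ from infinity: $u$ is interior to the union of $S$ and the bounded region between $S$ and $\gamma$.

The unbounded side of $T$ must be convex, so the edges from $u$ to the corners of $R$ avoid the interior of $S$.
Hence $S$ lies in a single slice at $u$, and this slice, being convex, also contains $\gamma$.
Since the slice is a disk, it has its own corner $u$ in its interior, a contradiction.
\end{proof}

\subparagraph{Pseudolinear Drawings.}
In a pseudolinear drawing we fix the extensions of the edges and call them \emph{lines}.
The line $pq$ is directed from $p$ to $q$ and contains no third vertex.
We call $pqr$ a \emph{left turn} if $r$ lies to the left of $pq$, that is, if the triangle $pqr$ is counterclockwise, and a \emph{right turn} otherwise.
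From now on, a triangle stands for its bounded side and is \emph{empty} if it has no vertex in its interior.
Half-planes, cones, convex hulls, and the circular order around a vertex are defined as for straight lines; see~\cite{AMRSlevi,Knuth}.
The gons are the vertex sets in convex position, and their convex sides are their hulls.
We use no distances, only sides of lines and the fact that two lines cross once.

The next lemma is the principle behind Graham's scan~\cite{Graham}.

\begin{lemma}\label{lem:scan}
Let $o$ be a vertex and $X$ a set of other vertices, not all of which are corners of the hull of $X\cup\{o\}$.
Then there are $p,x,q\in X$, consecutive in the counterclockwise order of $X$ around $o$, such that $pxq$ is a right turn and $x$ lies inside the triangle $opq$.
\end{lemma}

\begin{proof}
The triangles spanned by $o$ and the hull edges cover the hull.
So there are $p,x,q\in X$ with $x$ inside a counterclockwise triangle $opq$, and then $pxq$ is a right turn.
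Choose them with the fewest vertices of $X$ between $p$ and $q$ around $o$.
Suppose there is such a vertex $y\ne x$, say between $p$ and $x$.
By minimality $y$ is not inside $opx$, so the edge $\{o,y\}$ crosses $\{p,x\}$.
The line $xq$ has $o$ on its left and this crossing on its right, so it has $y$ on its right.
Then $x$ lies inside $oyq$, contrary to minimality.
\end{proof}

A \emph{fan at $c$} is a path $x_1x_2x_3x_4x_5$ with only left turns such that the four triangles $cx_ix_{i+1}$ are counterclockwise and do not overlap, and the middle two of them are empty.

\begin{lemma}\label{lem:fan}
If $x_1\dots x_5$ is a fan at $c$ in a pseudolinear drawing without $6$-holes, then $x_1cx_5$ is a left turn.
\end{lemma}

\begin{proof}
Otherwise the fan lies in the convex cone at $c$ spanned by $x_1$ and $x_5$.
So $c,x_1,x_5$ are corners of the hull of the six vertices, and by \Cref{lem:scan} so are $x_2,x_3,x_4$.
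We shrink this $6$-gon in the usual way (cf.~\cite{HS}).
If the triangle $cx_1x_2$ is not empty, replace $x_1$ by a vertex $x_1'$ inside it for which $cx_1'x_2$ is empty.
Convex position is preserved, since the line $cx_2$ separates $x_1'$ from $x_3,x_4,x_5$.
Treating $x_5$ in the same way yields a $6$-hole.
\end{proof}

\begin{lemma}[Key lemma]\label{lem:key}
Every pseudolinear drawing of $K_n$ with a $106$-gon has a $6$-hole.
\end{lemma}

\begin{proof}
Suppose there is no $6$-hole, and put $k=106$.
Let $A$ be the vertex set of a $k$-gon with the fewest vertices inside, and delete all vertices outside its hull.
This creates no $6$-hole.
The hull of any other $k$-gon would now miss a vertex of $A$ and thus contain fewer vertices. Hence
\begin{equation}\label{eq:minimal}
\text{$A$ is the only set of at least $k$ vertices in convex position.}
\end{equation}

There are at least three vertices not in $A$, since $A$ spans three non-overlapping $6$-gons.
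Let $B$ be the hull of all these vertices, with corners $b_1,\dots,b_m$ in counterclockwise order and indices modulo $m$.
Each vertex of $A$ lies to the right of some line $b_jb_{j+1}$.
Four vertices of $A$ to the right of $b_jb_{j+1}$ would form a $6$-hole with $b_j$ and $b_{j+1}$.
So $k\le 3m$, and with~\eqref{eq:minimal} we get $36\le m<k$.

\medskip\noindent\textbf{Step 1: A center.}
\emph{Some vertex $o$ inside $B$ lies to the left of all lines $b_jb_{j+4}$.}

Let $H$ be the hull of $b_6,b_{12},\dots,b_{36}$.
For $i=1,\dots,6$, let $V_i$ be the set of vertices in $H$ that lie to the right of $b_{6i-3}b_{6i+3}$; it contains $b_{6i}$.
These six lines cut off disjoint caps of $B$, so any choice of one vertex from each $V_i$ is a $6$-gon.
Take such a $6$-gon with the fewest vertices inside.
It is not a hole, so let $o$ be a vertex inside it.
Then $o$ lies in no $V_i$, as it could otherwise replace the $i$-th corner.
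The cap of $B$ to the right of $b_jb_{j+4}$ misses $H$ unless one of $b_{j+1},b_{j+2},b_{j+3}$ is a corner $b_{6i}$ of $H$, and in that case it lies in the $i$-th of the six caps.
In neither case does it contain $o$.

\medskip\noindent\textbf{Step 2: Counting the vertices of $A$.}
Let $T_j$ be the triangle $ob_jb_{j+1}$.
By Step~1, the union of up to four consecutive $T_j$ is a convex polygon.
If $T_j$ is empty, put $c_j=o$.
Otherwise, choose a vertex $c_j$ inside $T_j$ such that the triangle $c_jb_jb_{j+1}$ is empty.
In both cases we denote this empty triangle by $\Delta_j$; see \Cref{fig:sectors}.

We have $c_{j-1}\ne c_j$.
Indeed, if both were $o$, then $b_{j-2}\dots b_{j+2}$ would be a fan at $o$, and \Cref{lem:fan} would contradict Step~1.
Let $G_j$ be the triangle $c_{j-1}b_jc_j$.
As $T_{j-1}\cup T_j$ is convex, the edge $\{c_{j-1},c_j\}$ meets $\{o,b_j\}$.
So $G_j$ is counterclockwise, and $B$ is tiled by the triangles $\Delta_j$, $G_j$, and $oc_{j-1}c_j$, the last of which may be degenerate.

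\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (o) at (0,3.2);
\coordinate (b0) at (-4,0.8);   \coordinate (b1) at (-1.5,0);
\coordinate (b2) at (1.5,0);    \coordinate (b3) at (4,0.8);
\coordinate (c0) at (-2.1,1.6); \coordinate (c1) at (0,1.2);
\coordinate (c2) at (2.1,1.6);
\fill[black!12] (c1)--(-3,-1.2)--(3,-1.2)--cycle;
\draw[dashed] (b0)--(o)--(b3) (-2.0625,-1.2)--(o)--(2.0625,-1.2);
\draw[very thick] (b0)--(b1)--(b2)--(b3);
\draw (b0)--(c0)--(b1)--(c1)--(b2)--(c2)--(b3) (c0)--(c1)--(c2);
\draw[blue,thick] (-3,-1.2)--(b1)--(-1.05,-1.2) (3,-1.2)--(b2)--(1.05,-1.2);
\foreach \p in {o,b0,b1,b2,b3,c0,c1,c2} \fill (\p) circle (1.6pt);
\node[above] at (o) {$o$};
\node[left] at (b0) {$b_{j-1}$}; \node[right] at (b3) {$b_{j+2}$};
\node at (-2.1,-0.1) {$b_j$};    \node at (2.3,-0.1) {$b_{j+1}$};
\node at (-1.65,1.8) {$c_{j-1}$}; \node[above] at (c1) {$c_j$};
\node at (1.65,1.8) {$c_{j+1}$};
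\node at (0,0.45) {$\Delta_j$};  \node at (0,-0.7) {$S_j$};
\node at (-1.45,1.05) {$G_j$};   \node at (1.47,1.1) {$G_{j+1}$};
\node[blue] at (-2,-1.45) {$W_j$}; \node[blue] at (2,-1.45) {$W_{j+1}$};
\end{tikzpicture}
\caption{The sector $S_j$ (gray) and the wedges $W_j$ and $W_{j+1}$ (blue). The thick path is part of the boundary of $B$.}
\label{fig:sectors}
\end{figure}

The \emph{sector} $S_j$ is the cone to the right of both $b_jc_j$ and $c_jb_{j+1}$.
The \emph{wedge} $W_j$ is the cone to the right of both $c_{j-1}b_j$ and $b_jc_j$.
Let $s_j=|A\cap S_j|$ and $w_j=|A\cap W_j|$.
The part of $S_j$ in $B$ is $\Delta_j$, so any vertices of $A\cap S_j$ form a hole together with $c_j,b_j,b_{j+1}$.
In particular, $s_j\le2$.

The lines $c_jb_j$, $ob_j$, $ob_{j+1}$, $c_jb_{j+1}$ have all their crossings in $T_j$, or coincide in pairs if $c_j=o$.
To the right of $b_jb_{j+1}$ they thus run side by side, in this order, and divide $S_j\setminus B$ into three parts; the outer two vanish if $c_j=o$.
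The middle parts of all sectors tile the exterior of $B$, and the two outer parts at $b_j$, one from $S_{j-1}$ and one from $S_j$, tile $W_j$.
Therefore
\begin{equation}\label{eq:count}
\sum_{j=1}^m s_j-\sum_{j=1}^m w_j=k .
\end{equation}

\medskip\noindent\textbf{Step 3: Forced turns.}
\emph{The following hold, and each of the hypotheses implies $c_j\ne o$.}
\begin{itemize}
\item[(a)] \emph{If $s_j=2$ and $w_{j+1}=0$, then $b_jc_jc_{j+1}$ is a left turn.}
\item[(b)] \emph{If $s_j=2$ and $w_j=0$, then $c_{j-1}c_jb_{j+1}$ is a left turn.}
\item[(c)] \emph{If $s_j\ge1$ and $w_j=w_{j+1}=0$, then $xc_jy$ is a left turn for all vertices $x\in G_j\setminus\Delta_j$ and $y\in G_{j+1}\setminus\Delta_j$, in particular for $x=c_{j-1}$ and $y=c_{j+1}$.}
\end{itemize}

Let $a\in A\cap S_j$, so $a$ is to the right of $b_jc_j$.
If $w_j=0$, then $a$ is to the left of $c_{j-1}b_j$.
Thus $c_{j-1}$ and $c_j$ are both to the left of $b_ja$, and $xb_ja$ is a left turn for every vertex $x\in G_j\setminus\Delta_j$.
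Symmetrically, if $w_{j+1}=0$, then $ab_{j+1}y$ is a left turn for every vertex $y\in G_{j+1}\setminus\Delta_j$.
Hence in~(c) the path $x\,b_j\,a\,b_{j+1}\,y$ is a fan at $c_j$.
In~(a) the path $b_j\,a\,a'\,b_{j+1}\,c_{j+1}$ is a fan at $c_j$, where $a,a'$ are the vertices of $A\cap S_j$ in counterclockwise order.
\Cref{lem:fan} gives (a) and~(c), and (b) is the mirror image of~(a).

In each case we have a left turn $xc_jy$ with $x\in T_{j-1}$ and $y\in T_{j+1}$.
This is impossible for $c_j=o$, because $T_{j-1}\cup T_j\cup T_{j+1}$ is convex.

\medskip\noindent\textbf{Step 4: Exchanging vertices.}
\emph{Let $2\le t\le m$, and let $P=b_1c_1\dots c_tb_{t+1}$, where some of $c_2,\dots,c_{t-1}$ may be omitted.
If $P$ avoids $o$ and turns left at all its inner vertices, then the set $X$ consisting of the vertices of $P$ and of $A\setminus(S_1\cup\dots\cup S_t)$ is in convex position.}

Otherwise, take $p,x,q$ from \Cref{lem:scan}.
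No vertex of $X$ lies in $S_j\setminus B$ for $1\le j\le t$.
Since these regions include the middle parts from Step~2, the vertices of $P$ are consecutive in the order of $X$ around $o$.
So $x$ is not an inner vertex of $P$.
Nor is $x$ in $A$, as it lies inside a triangle.
By symmetry we may assume that $x=b_1$ and $q=c_1$.
Then $b_1$ lies inside $opc_1$, which means that $p$ lies beyond $b_1$ between the lines $c_1b_1$ and $ob_1$.
This region is an outer part of $S_1\setminus B$, a contradiction.

\medskip\noindent\textbf{Step 5: A second $k$-gon.}
Consider the cyclic sequence
\[
-w_1,\ s_1-1,\ -w_2,\ s_2-1,\ \dots,\ -w_m,\ s_m-1 .
\]
Its terms are integers, none exceeds $1$, and by~\eqref{eq:count} their sum is $k-m>0$.
So it has more ones than negative terms, and some stretch from a one to the next one contains only zeros in between.
Take a shortest such stretch.
After a shift of indices we have $2\le t\le m+1$ and
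\[
s_1=s_t=2,\qquad s_2=\dots=s_{t-1}=1,\qquad w_2=\dots=w_t=0 .
\]

If $t\le m$, then by Step~3 we can apply Step~4 to $b_1c_1c_2\dots c_tb_{t+1}$.
For $t<m$, this exchanges at most $s_1+\dots+s_t=t+2$ vertices of $A$ for $t+2$ others, contradicting~\eqref{eq:minimal}.
For $t=m$, the $m+1$ vertices $b_1,c_1,\dots,c_m$ are in convex position.
Here $w_1\ge1$, as the stretch is shortest.
So $k=m+2-w_1\le m+1$, again contradicting~\eqref{eq:minimal}.

It remains to treat $t=m+1$.
Then all $w_j$ are $0$ and $k=m+1$.
We shift the indices once more, so that $s_2=2$ and all other $s_j$ are $1$.
Now (c) applies to every $j$.
If a vertex $x$ were inside some $G_j$, the cycle $c_1\dots c_{j-1}\,x\,c_j\dots c_m$ would have only left turns and be a $k$-gon by \Cref{lem:scan}.
So by~\eqref{eq:minimal} all $G_j$ are empty.

Let $a$ be the vertex of $A\cap S_3$.
The path $c_1c_2b_3ab_4$ turns left at $c_2$ by~(b), at $b_3$ since $w_3=0$, and at $a$ since $a$ is to the right of $b_3b_4$.
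Of its four triangles with $c_3$, the first is counterclockwise by~(c) and lies in the convex quadrilateral $oc_1c_2c_3$, the second is $G_3$, and the last two form the hole $c_3b_3ab_4$.
So the path is a fan at $c_3$, and $c_1c_3b_4$ is a left turn by \Cref{lem:fan}.
Symmetrically, $b_1c_1c_3$ is a left turn.
Applied to $b_1c_1c_3b_4$, Step~4 exchanges at most $s_1+s_2+s_3=4$ vertices of $A$ for four others.
This contradicts~\eqref{eq:minimal}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
By \Cref{thm:gons}, a sufficiently large convex drawing $\calD$ contains a $212$-gon.
Convexity and holes depend only on the drawing on the sphere, so we may assume that the convex side of this gon is bounded.
\Cref{lem:reduction} gives a $106$-gon with convex side $R$ such that the vertices in $R$ induce a pseudolinear drawing $\calD'$ contained in $R$.
By \Cref{lem:key}, $\calD'$ has a $6$-hole.
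Its convex side lies in $R$, and every vertex of $\calD$ in $R$ belongs to $\calD'$.
Hence it is a $6$-hole of $\calD$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have seen, without computer assistance, that every $212$-gon in a convex drawing encloses a $6$-hole.
Read with straight lines, \Cref{lem:scan,lem:fan,lem:key} also derive the original Empty Hexagon theorem from the Erd\H{o}s--Szekeres theorem.

The bound of Suk and Zeng~\cite{SZ} for \Cref{thm:gons} makes $n_0$ explicit.
The resulting value is larger than those in~\cite{BOSS}, where the computer-assisted results allow a $30$-gon or a $9$-gon in place of our $212$-gon.
We have not optimized this constant.
The size $106$ serves only to find the center in Step~1, so a more economical choice of center would lower it.

\end{document}
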